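\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1:} }{\qquad$\diamond$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CS}{\mathfrak{C}}
\newcommand{\Nd}{\mathcal{N}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Maps}{\operatorname{Maps}}

\title{Centralizers in the Higman--Thompson group $V_n$\\ by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bleak, Bowman, Gordon
Lynch, Graham, Hughes, Matucci and Sapir describing the centralizer of an
element $\alpha$ of the Higman--Thompson group $V_n$. We place the nodes of the
$n$-ary tree in a larger set on which $V_n$ acts, and observe that only
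finitely many orbits of $\langle\alpha\rangle$ contain both a node and a
non-node. This count takes the place of revealing pairs, flow graphs, and the
analysis of attracting and repelling points. We also recover the finite
generation of centralizers and the fact that cyclic subgroups are undistorted.
\end{abstract}

\section{Introduction}

The structure of element centralizers in the groups $V_n=G_{n,1}$ of
\cite{Higman} was determined by Bleak, Bowman, Gordon Lynch, Graham, Hughes,
Matucci and Sapir \cite{BBG}. The purpose of this paper is to derive their
theorem directly from the definition of $V_n$ as a group of prefix
replacements on the Cantor set $\CS_n$.

The first results on these centralizers are in Section~9 of Higman's notes
\cite{Higman}, and rest on his semi-normal and quasi-normal forms. That method
was developed by Barker \cite{Barker} and by Barker, Duncan and Robertson
\cite{BDR}; according to \cite{BBG}, Barker used it to recover many of the
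results of that paper. Centralizers of finite subgroups, in a wider class of
groups, were described by Mart\'inez-P\'erez and Nucinkis \cite{MN} and shown
to be of type $F_\infty$ in their work with Matucci \cite{MMN}. Bieniecka
\cite{Bieniecka} proved a converse to the structure theorem for $V_2$, by
realizing the groups that it allows.

For elements of infinite order, the treatments known to us all begin with a
normal form. In \cite{BBG} this is a revealing pair, in the sense of Brin
\cite{Brin} and Salazar-D\'iaz \cite{Salazar}. The pair is used to locate
attracting and repelling periodic points, which are assembled into a flow
graph. A commuting element is then shown to respect basins and graph
components, and is reconstructed from its slope at a repeller by a stair
algorithm that travels through the graph.

The proof below needs none of these steps. It never improves a tree pair or
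measures a slope, and it does not need to know that an element of infinite
order has any periodic point. Section~\ref{basic} fixes notation, and
Sections~\ref{split}--\ref{nontorsion} prove the structure theorem without
using any result from the literature.

\subsection{A formal statement of results}

Write $C_{V_n}(\alpha)$ for the centralizer of $\alpha$, write $P_q$ for the
symmetric group on $q$ letters, and write $\Maps(D,\Z_m)$ for the group of
continuous maps from a space $D$ to the discrete group $\Z_m=\Z/m\Z$.

\begin{theorem}[{\cite[Theorem 1.1]{BBG}}]\label{main}
For every $n\ge2$ and every $\alpha\in V_n$ there is an isomorphism
\[
C_{V_n}(\alpha)\cong
\left(\prod_{i=1}^s K_{m_i}\rtimes G_{n,r_i}\right)\times
\left(\prod_{j=1}^t (A_j\rtimes\Z)\wr P_{q_j}\right).
\]
Here $s,t\ge0$, the $m_i$ are distinct positive integers, $1\le r_i\le n-1$,
$K_{m_i}=\Maps(\CS_n,\Z_{m_i})^{r_i}$, $q_j\ge1$, and the groups $A_j$ are
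finite.
\end{theorem}

The proof identifies every parameter. Let $T_\alpha$ be the set of points near
which some positive power of $\alpha$ is the identity, and let $Z_\alpha$ be
its complement. The two main factors are the parts of the centralizer supported
on these two sets.

The $m_i$ are the periods of the points of $T_\alpha$. On the points of
$T_\alpha$ of period $m_i$, the group $\langle\alpha\rangle$ has a fundamental
domain consisting of $r_i$ copies of $\CS_n$. The Higman--Thompson group
$G_{n,r_i}$ acts on $K_{m_i}$ through its action on this domain.

A \emph{component} of $\alpha$ is a minimal nonempty $\alpha$-invariant clopen
subset of $Z_\alpha$. The centralizer permutes the components, which fall into
$t$ classes under this action, of sizes $q_1,\dots,q_t$. The commuting elements
supported on one component of the $j$-th class form the group $A_j\rtimes\Z$,
and $A_j$ is the set of its elements of finite order. In
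Subsections~\ref{periodicParameters} and~\ref{flowParameters} we check that
these descriptions agree with those in \cite{BBG}.

The other two results announced in \cite{BBG} follow in a few lines each.

\begin{corollary}\label{fg}
Every element of $V_n$ has a finitely generated centralizer.
\end{corollary}

\begin{theorem}\label{undistorted}
Every infinite cyclic subgroup of $V_n$ is undistorted.
\end{theorem}

\subsection{The general approach}

An element of $V_n$ acts on all but finitely many nodes of the $n$-ary tree.
Regarding a node as an embedding $\CS_n\to\CS_n$, and admitting all piecewise
affine embeddings, turns this into a true action. Call an orbit of
$\langle\alpha\rangle$ \emph{split} if it contains infinitely many nodes and
infinitely many non-nodes. There are finitely many split orbits, the
centralizer permutes them, and there is one wherever $\alpha$ has infinite
order. On a component, minimality forces the centralizer to act freely on
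embeddings. So it acts freely on a finite union of
$\langle\alpha\rangle$-orbits, and the restriction of $\alpha$ must generate a
subgroup of finite index.

Several ingredients have earlier sources. The action on embeddings is Hughes's
zipper action \cite{Hughes}, which extends a construction of Farley
\cite{Farley}, and Lemma~\ref{proper} is their properness statement. Split
orbits are close relatives of Higman's semi-infinite orbits, and the separation
of a periodic from an infinite part also goes back to him; see
\cite{Higman,BDR}. Lemma~\ref{count}(3) and Section~\ref{distortion} use the
argument that a cyclic group commensurating a set displaces it either boundedly
or linearly, for which see Cornulier \cite[Section 6.A]{Cornulier} and, for
cube complexes, Haglund \cite{Haglund}. The order of the decomposition, the
substance of Section~\ref{torsion}, and the assembly of the wreath products
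follow \cite{BBG}. What we add is the use of the orbit count, together with
minimal invariant clopen sets, to obtain both the partition of $\CS_n$ and the
centralizer over each component.

\section{Basic definitions}\label{basic}

Fix $n\ge2$. Maps between subsets of $\CS_n$ act on the right, so $fg$ means
$f$ followed by $g$.

\subsection{Cones and clopen sets}

Let $\CS_n$ be the space of infinite words in the letters $0,\dots,n-1$. A
finite word $w$, possibly empty, determines the \emph{cone} $w\CS_n$. The
clopen sets are the finite disjoint unions of cones. Partitions of $\CS_n$ into
cones correspond to finite rooted $n$-ary trees, and a tree with $c$ carets
gives $1+(n-1)c$ cones.

A map is \emph{affine on} $v\CS_n$ if it has the form $vx\mapsto wx$ there, for
some finite word $w$. A \emph{piecewise affine map} is an injection into
$\CS_n$ whose domain is a finite union of cones on each of which it is affine.
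Such maps have clopen images. They can be composed, inverted, restricted to
clopen sets, and glued along finitely many disjoint domains with disjoint
images.

Subdividing a cone adds $n-1$ to the size of a partition, and any two
partitions of a clopen set into cones have a common subdivision. So for a
nonempty clopen set $X$ there is a unique $r(X)\in\{1,\dots,n-1\}$ congruent
modulo $n-1$ to the size of every such partition. There is a piecewise affine
bijection $X\to X'$ exactly when the two sets can be cut into equally many
cones, that is, when $r(X)=r(X')$.

\subsection{Elements of $V_n$}

Let $V(X)$ be the group of piecewise affine bijections of a clopen set $X$.
Then $V_n=V(\CS_n)$, and $G_{n,r}$ is the corresponding group for a disjoint
union of $r$ cones. Thus $V(X)\cong G_{n,r(X)}$ for nonempty $X$. We regard
$V(X)$ as a subgroup of $V_n$ by extending its elements by the identity.

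\begin{lemma}\label{fix}
For $g\in V_n$, the interior of the fixed set $\Fix(g)$ is clopen. If $g$ has
finite order, then $\Fix(g)$ is itself clopen.
\end{lemma}

\begin{proof}
Partition $\CS_n$ into cones on which $g$ has the form $vx\mapsto wx$. If
$v=w$, the cone is fixed pointwise. Suppose that $v\ne w$ and that $vx=wx$ for
some $x$. Then $w=vy$ or $v=wy$ with $y$ nonempty, and $x=yyy\cdots$. So the
cone contains only one fixed point. Moreover $g$ maps it onto a proper subset
or superset of itself, which cannot happen if $g$ has finite order. Hence the
interior of $\Fix(g)$ is the union of the cones with $v=w$, and for $g$ of
finite order this is all of $\Fix(g)$.
\end{proof}

From now on $\alpha\in V_n$ is fixed, and a set $X$ is \emph{invariant} if
$X\alpha=X$. For an invariant clopen set $X$, let $\alpha_X\in V(X)$ be the
restriction of $\alpha$, and put
\[
C(X)=V(X)\cap C_{V_n}(\alpha).
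\]

\section{Split orbits and related objects}\label{split}

A \emph{chart} is a piecewise affine map $u\colon\CS_n\to\CS_n$, not
necessarily onto. The group $V_n$ acts on charts by composition,
$u\mapsto ug$. The charts $\iota_w\colon x\mapsto wx$ are called \emph{nodes},
and $\Nd$ denotes the set of nodes. The chart $\iota_wg$ is a node exactly when
$g$ is affine on $w\CS_n$. Put
\[
\ell(g)=\bigl|\{u\in\Nd : ug\notin\Nd\}\bigr|.
\]

\begin{lemma}\label{proper}
We have $\ell(g)=\ell(g^{-1})<\infty$ for all $g\in V_n$, and $\ell$ takes each
value only finitely often.
\end{lemma}

\begin{proof}
The map $g$ is affine on all but finitely many cones, and being affine passes
to subcones. So the exceptional cones are the interior vertices of a finite
tree with $\ell(g)$ carets. Its leaf cones are mapped affinely onto those of a
second tree, which has equally many carets. Hence $\ell(g^{-1})\le\ell(g)$,
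with equality by symmetry. The two trees and the bijection between their leaves
determine $g$, and there are finitely many such data of a given size.
\end{proof}

By an \emph{orbit} we always mean an orbit of $\langle\alpha\rangle$ on charts.
An orbit $O$ is \emph{mixed} if $O\cap\Nd$ and $O\setminus\Nd$ are both
nonempty, and \emph{split} if they are both infinite. It \emph{lies in} an
invariant set $X$ if its charts have their images in $X$.

\begin{lemma}\label{count}
\begin{enumerate}
\item At most $2\ell(\alpha)$ orbits are mixed.
\item The group $C_{V_n}(\alpha)$ permutes the split orbits.
\item If $X$ is an invariant clopen set and $\alpha_X$ has infinite order, then
some split orbit lies in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A mixed orbit contains a node that $\alpha$ or $\alpha^{-1}$ takes to a
non-node.

(2) An element $g$ commuting with $\alpha$ takes orbits to orbits, and it moves
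only $\ell(g)+\ell(g^{-1})$ charts out of or into $\Nd$.

(3) Let $c$ be the number of cones meeting both $X$ and its complement; it is
finite because $X$ is clopen. A power $\alpha_X^k$ fixes each node whose cone
is disjoint from $X$, and it maps each orbit lying in $X$ bijectively to
itself. Therefore
\[
\ell(\alpha_X^k)\le c+\sum_{O\text{ in }X}
\min\bigl(|O\cap\Nd|,\,|O\setminus\Nd|\bigr).
\]
Only the finitely many mixed orbits contribute to the sum. If no orbit in $X$
is split, the right side is finite and independent of $k$. Then $\alpha_X$ has
only finitely many distinct powers, by Lemma~\ref{proper}.
\end{proof}

\section{A partition of $\CS_n$}\label{partition}

Call a cone $w\CS_n$ \emph{periodic} if some positive power of $\alpha$ is the
identity on it, or equivalently if the orbit of $\iota_w$ is finite. The set
$T_\alpha$ is the union of the periodic cones, and
$Z_\alpha=\CS_n\setminus T_\alpha$. Since $T_\alpha$ is also the union of the
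interiors of the sets $\Fix(\alpha^k)$, $k\ge1$, it is preserved by
$C_{V_n}(\alpha)$.

\begin{lemma}\label{periodic}
The set $T_\alpha$ is clopen, and $\alpha$ has finite order on it.
\end{lemma}

\begin{proof}
Each periodic cone is contained in a maximal one, so it suffices to show that
there are finitely many maximal periodic cones. Apart from $\CS_n$ itself, such
a cone has the form $va\CS_n$ with $a$ a letter. Choose $k\ge1$ so that
$\alpha^k$ is the identity on it. If $\alpha^k$ were affine on $v\CS_n$, it
would be the identity there too, contrary to maximality. So the orbit $O$ of
$\iota_v$ is mixed, and
\[
\iota_{va}=\iota_a\iota_v\in\iota_aO=\{\iota_au : u\in O\}.
\]
There are finitely many sets $\iota_aO$ with $a$ a letter and $O$ mixed. Each
is a single orbit, and so is finite if it contains the node of a periodic cone.
This leaves finitely many possibilities for $va$.
\end{proof}

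Let $T_m$ be the set of points of $T_\alpha$ with least period $m$. Only
finitely many of these sets are nonempty, say $T_{m_1},\dots,T_{m_s}$. They are
clopen, by Lemma~\ref{fix} applied to the powers of $\alpha_{T_\alpha}$.

Recall that a component is a minimal nonempty invariant clopen subset of
$Z_\alpha$.

\begin{lemma}\label{components}
There are finitely many components, they partition $Z_\alpha$, and a split
orbit lies in each of them.
\end{lemma}

\begin{proof}
If $X\subseteq Z_\alpha$ is nonempty, invariant and clopen, then $\alpha_X$ has
infinite order, since otherwise $X\subseteq T_\alpha$. So a split orbit lies in
$X$, by Lemma~\ref{count}(3). A partition of $Z_\alpha$ into such sets
therefore has at most $2\ell(\alpha)$ parts. In a partition with the greatest
number of parts, every part is minimal. Any component meets one of these parts,
and hence equals it.
\end{proof}

The group $C_{V_n}(\alpha)$ permutes the components. Let there be $t$ classes
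under this action, and let $Y_j$ be the union of the $q_j$ components in the
$j$-th class. The clopen sets $T_{m_i}$ and $Y_j$ partition $\CS_n$, and the
centralizer preserves each of them. Restricting and gluing gives
\begin{equation}\label{product}
C_{V_n}(\alpha)\cong\prod_{i=1}^sC(T_{m_i})\times\prod_{j=1}^tC(Y_j).
\end{equation}

\section{Centralizers over the set $T_\alpha$}\label{torsion}

Fix $m=m_i$, and order $\CS_n$ lexicographically. The set
\[
D=\{x\in T_m : x<x\alpha^k\text{ for }0<k<m\}
\]
is open, and its translates $D\alpha^k$, $k\in\Z_m$, partition $T_m$. So $D$ is
a clopen fundamental domain for $\langle\alpha\rangle$ on $T_m$. Put
$r_i=r(D)$.

\begin{lemma}\label{torsionFactor}
We have $C(T_m)\cong\Maps(D,\Z_m)\rtimes V(D)\cong K_{m_i}\rtimes G_{n,r_i}$.
\end{lemma}

\begin{proof}
Given $f\in\Maps(D,\Z_m)$ and $h\in V(D)$, the formula
\begin{equation}\label{coordinates}
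(x\alpha^k)g=(xh)\alpha^{k+f(x)}\qquad(x\in D,\ k\in\Z_m)
\end{equation}
defines an element $g\in C(T_m)$. Conversely, given $g\in C(T_m)$, the case
$k=0$ of \eqref{coordinates} defines unique maps $h\colon D\to D$ and
$f\colon D\to\Z_m$, and the other cases follow because $g$ commutes with
$\alpha$. The map $h$ is bijective because $g$ permutes the cycles of $\alpha$
in $T_m$. On the clopen set $D\cap D\alpha^kg^{-1}$ we have $f=k$ and
$h=g\alpha^{-k}$, so $f$ is continuous and $h\in V(D)$.

In these coordinates the product is
\[
(f,h)(f',h')=\bigl(x\mapsto f(x)+f'(xh),\ hh'\bigr),
\]
which gives the first isomorphism. For the second, use a piecewise affine
bijection from $D$ to a disjoint union of $r_i$ cones.
\end{proof}

The rest of this section is not needed for the isomorphism in
Theorem~\ref{main}.

\begin{lemma}\label{torsionFG}
The group $C(T_m)$ is finitely generated.
\end{lemma}

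\begin{proof}
Every $G_{n,r}$ is finitely presented \cite[Theorem 4.6]{Higman}, so $V(D)$ is
finitely generated. The group $\Maps(D,\Z_m)$ is generated by the indicator
functions of the cones properly contained in $D$. For two such cones $U,U'$ we
have $r(D\setminus U)=r(D\setminus U')$, so some element of $V(D)$ takes $U$ to
$U'$. Hence $V(D)$ and one indicator function generate the semidirect product.
\end{proof}

\subsection{The parameters $m_i$ and $r_i$}\label{periodicParameters}

In \cite{BBG}, the $m_i$ are the lengths of the finite orbits consisting
entirely of nodes. Every sufficiently small cone in $T_m$ gives such an orbit
of length $m$. Conversely, if $\iota_w$ lies in such an orbit of length $m$,
then $w\CS_n\subseteq T_\alpha$, and for $0<k<m$ the map $\alpha^k$ is affine
on $w\CS_n$ and is not the identity there. It then has no fixed point there, by
the proof of Lemma~\ref{fix}, so $w\CS_n\subseteq T_m$.

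Also in \cite{BBG}, $r_i$ is the least number of nodes carrying a fundamental
domain for the cycles of length $m_i$, over all conjugates of $\alpha$. Two
clopen fundamental domains $D,D'$ in $T_{m_i}$ are related by the piecewise
affine bijection equal to $\alpha^k$ on $D\cap D'\alpha^{-k}$. So our $r_i$ is
a conjugacy invariant, and at least $r_i$ nodes are always needed. To attain
these bounds, partition each domain into the images of $r_i$ charts. The orbits
of these charts, together with nodes partitioning $Z_\alpha$, form a finite
family of charts whose images partition $\CS_n$. Their number is congruent to
$1$ modulo $n-1$, so some $h\in V_n$ takes all of them to nodes. The conjugate
$h^{-1}\alpha h$ attains every bound.

\section{Centralizers over the set $Z_\alpha$}\label{nontorsion}

\begin{lemma}\label{componentFactor}
Let $X$ be a component. The elements of finite order in $C(X)$ form a finite
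normal subgroup $A$, and $C(X)\cong A\rtimes\Z$.
\end{lemma}

\begin{proof}
First, $C(X)$ acts freely on the charts with image in $X$. Indeed, if $ug=u$,
then $g$ fixes the image of $u$ pointwise. The intersection of $X$ with the
interior of $\Fix(g)$ is therefore nonempty. It is clopen by Lemma~\ref{fix},
and invariant because $g$ commutes with $\alpha$. By minimality it is $X$, so
$g=1$.

Let $O_1,\dots,O_d$ be the split orbits lying in $X$, and choose $u_i\in O_i$.
By Lemmas~\ref{count} and~\ref{components}, we have $1\le d<\infty$ and $C(X)$
permutes these orbits. If $O_1g=O_1$, then $u_1g=u_1\alpha_X^k$ for some $k$,
and freeness gives $g=\alpha_X^k$. So the central subgroup
$\langle\alpha_X\rangle$ is the stabilizer of $O_1$, and has index at most $d$.

What remains is the classical transfer argument. Since split orbits are
infinite, each $g\in C(X)$ determines a permutation $\pi_g$ and unique integers
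$k_i(g)$ with
\[
u_ig=u_{i\pi_g}\alpha^{k_i(g)}\qquad(1\le i\le d).
\]
We have $k_i(gg')=k_i(g)+k_{i\pi_g}(g')$, so $\sigma(g)=\sum_ik_i(g)$ defines a
homomorphism $C(X)\to\Z$, and $\sigma(\alpha_X)=d\ne0$. Its kernel $A$ meets
$\langle\alpha_X\rangle$ trivially, so $|A|\le d$. Every element of finite
order lies in $A$. The image of $\sigma$ is infinite cyclic, and lifting a
generator gives $C(X)\cong A\rtimes\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $j$, let $X_1,\dots,X_q$ be the $q=q_j$ components in $Y_j$, and choose
$c_i\in C_{V_n}(\alpha)$ with $X_1c_i=X_i$. Given $g_1,\dots,g_q\in C(X_1)$ and
$\pi\in P_q$, the formula
\[
(xc_i)g=(xg_i)c_{i\pi}\qquad(x\in X_1,\ 1\le i\le q)
\]
defines an element $g\in C(Y_j)$. Each $g\in C(Y_j)$ arises exactly once in
this way: $\pi$ is determined by $X_ig=X_{i\pi}$, and $g_i$ is the restriction
of $c_igc_{i\pi}^{-1}$ to $X_1$. The formula is the standard action of a wreath
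product on $X_1\times\{1,\dots,q\}$. So, by Lemma~\ref{componentFactor},
\[
C(Y_j)\cong C(X_1)\wr P_{q_j}\cong(A_j\rtimes\Z)\wr P_{q_j}
\]
with $A_j$ finite. Substitute this and Lemma~\ref{torsionFactor} into
\eqref{product}.
\end{proof}

Corollary~\ref{fg} now follows from Lemma~\ref{torsionFG}, since the groups
$(A_j\rtimes\Z)\wr P_{q_j}$ are finitely generated. Summing the inequality
$|A|\le d$ over all components also gives the explicit bound
\[
\sum_{j=1}^tq_j\,|A_j|\le2\ell(\alpha),
\]
in which $\ell(\alpha)$ is the number of carets in either tree of the reduced
tree pair for $\alpha$.

\subsection{The parameters $t$, $q_j$ and $A_j$}\label{flowParameters}

In \cite{BBG} these parameters are defined as above, but with the supports of
the non-torsion components of a flow graph in place of our components. We check
that these are the same sets. This serves only to match the terminology.

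By the construction in \cite[Section 4]{BBG}, the supports are invariant clopen
sets, and they partition the complement of a finite union of periodic cones.
Each support $S$ is a union of finitely many cycles of points, the vertices of
a connected graph, and finitely many flow lines, its edges. A point on a flow
line tends to one end of the edge under forward iteration and to the other
under backward iteration.

As $S$ has only finitely many periodic points, it lies in $Z_\alpha$, so the
supports partition $Z_\alpha$. An invariant clopen set containing a point of a
flow line contains both of its ends, because it is closed. One containing an
end contains the whole line, because it is open. By connectedness, an invariant
clopen set meeting $S$ contains $S$. So $S$ is a component in our sense.

Finally, a generator $z$ of the factor $\Z$ in Lemma~\ref{componentFactor}
satisfies $z^k\in\alpha_XA$ for some $k\ne0$. It is thus a root of $\alpha_X$
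up to torsion, as in \cite[Section 7]{BBG}.

\section{Cyclic subgroups are undistorted}\label{distortion}

As in \cite{BCR}, we bound word length from below by a number of carets. Here a
single split orbit supplies the carets.

\medskip
\begin{proof}[Proof of Theorem~\ref{undistorted}]
Let $\alpha$ have infinite order. By Lemma~\ref{count}(3) there is a chart $u$
whose orbit is split. The charts $u\alpha^j$ are distinct, so there are at most
$2\ell(\alpha)$ integers $j$ for which exactly one of $u\alpha^j$ and
$u\alpha^{j+1}$ is a node. After replacing $\alpha$ by its inverse if
necessary, $u\alpha^j$ is therefore a node for all sufficiently negative $j$
and a non-node for all sufficiently positive $j$. For $k\ge1$, each residue
class modulo $k$ then contains a $j$ with $u\alpha^j\in\Nd$ and
$u\alpha^{j+k}\notin\Nd$. Hence $\ell(\alpha^{\pm k})\ge k$.

The definition of $\ell$ gives $\ell(gh)\le\ell(g)+\ell(h)$. So if $L$ is the
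largest value of $\ell$ on a finite generating set of $V_n$, the word length of
$\alpha^k$ is at least $|k|/L$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barker}
N.~Barker, \emph{Topics in algebra: the Higman--Thompson group $G_{2,1}$ and
Beauville $p$-groups}, Ph.D. thesis, Newcastle University, 2014.

\bibitem{BDR}
N.~Barker, A.~J. Duncan and D.~M. Robertson, \emph{The power conjugacy problem
in Higman--Thompson groups}, arXiv:1503.01032.

\bibitem{Bieniecka}
E.~Bieniecka, \emph{Commutativity and free products in Thompson's group $V$},
Ph.D. thesis, University of St Andrews, 2018.

\bibitem{BBG}
C.~Bleak, H.~Bowman, A.~Gordon Lynch, G.~Graham, J.~Hughes, F.~Matucci and
E.~Sapir, \emph{Centralizers in the R.~Thompson group $V_n$}, Groups Geom. Dyn.
\textbf{7} (2013), 821--865; arXiv:1107.0672.

\bibitem{Brin}
M.~G. Brin, \emph{Higher dimensional Thompson groups}, Geom. Dedicata
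\textbf{108} (2004), 163--192.

\bibitem{BCR}
J.~Burillo, S.~Cleary and C.~E. R\"over, \emph{Obstructions for subgroups of
Thompson's group $V$}, arXiv:1402.3860.

\bibitem{Cornulier}
Y.~Cornulier, \emph{Group actions with commensurated subsets, wallings and
cubings}, arXiv:1302.5982.

\bibitem{Farley}
D.~S. Farley, \emph{Proper isometric actions of Thompson's groups on Hilbert
space}, Int. Math. Res. Not. (2003), no.~45, 2409--2414.

\bibitem{Haglund}
F.~Haglund, \emph{Isometries of CAT(0) cube complexes are semi-simple},
arXiv:0705.3386.

\bibitem{Higman}
G.~Higman, \emph{Finitely presented infinite simple groups}, Notes on Pure
Mathematics, no.~8, Australian National University, Canberra, 1974.

\bibitem{Hughes}
B.~Hughes, \emph{Local similarities and the Haagerup property}, with an
appendix by D.~S. Farley, Groups Geom. Dyn. \textbf{3} (2009), 299--315.

\bibitem{MMN}
C.~Mart\'inez-P\'erez, F.~Matucci and B.~E.~A. Nucinkis, \emph{Cohomological
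finiteness conditions and centralisers in generalisations of Thompson's group
$V$}, arXiv:1309.7858.

\bibitem{MN}
C.~Mart\'inez-P\'erez and B.~E.~A. Nucinkis, \emph{Bredon cohomological
finiteness conditions for generalisations of Thompson groups}, Groups Geom.
Dyn. \textbf{7} (2013), 931--959.

\bibitem{Salazar}
O.~P. Salazar-D\'iaz, \emph{Thompson's group $V$ from a dynamical viewpoint},
Internat. J. Algebra Comput. \textbf{20} (2010), 39--70.

\end{thebibliography}

\end{document}
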